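\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\val}{val}

\begin{document}

\title{A central limit theorem for zero-sum stochastic games with anomalous exponents and convergence rates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract}. This paper solves the central limit problem for finite zero-sum stochastic games whose limit value $v$ does not depend on the initial state. Let $S_n$ be the total payoff after $n$ stages. We prove that either $S_n-nv$ has bounded fluctuations, or there is a rational $\alpha\in(0,1)$ such that the value of the game with utility $\phi((S_n-nv)/n^\alpha)$ converges for all bounded continuous nondecreasing $\phi$, with a nondegenerate limit from some state. Every rational $\alpha\in(0,1)$ occurs. For ergodic games the possible exponents are exactly the rationals in $(0,1/2]$, and the limit law has an explicit density proportional to $\exp(-(|y|/\sigma_\pm)^{1/(1-\alpha)})$. For these games we also obtain a Berry--Esseen-type bound, whose exponent is attained by a $2\times2$ matrix game.
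\newline

\textbf{MSC-classification} 60F05, 91A15, 49L25, 65M15.

\section{Introduction}

An additive functional of a finite irreducible Markov chain grows linearly and has Gaussian fluctuations. Shapley's stochastic games \cite{Sh} are Markov chains steered by two opponents. For them the first statement has a classical counterpart: Bewley and Kohlberg \cite{BK1} proved that the value of the expected average payoff converges to a limit $v$, and Mertens and Neyman \cite{MN} showed that $v$ can be guaranteed uniformly in the horizon. In this paper we establish the counterpart of the second statement.

Let $S_n$ be the total payoff of the first $n$ stages. We consider the game in which Player 1 maximizes, and Player 2 minimizes, the probability
\begin{equation}\label{criterion}
\mathbb P(S_n>nv+y\,b_n).
\end{equation}
The problem is to find the scale $b_n$, to decide whether the value converges, and to identify the limit. The value is computed by iterating the monotone scheme
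\begin{equation}\label{scheme}
(Tu)_k(x)=\val_{i,j}\ \mathbb E^{kij}[u_l(x+r)].
\end{equation}
Here $k$ is the current state, $(l,r)$ is the next state and the stage payoff, and $\val$ is the value of a matrix game in mixed actions. The operator $T$ is neither convex nor concave. Moreover, optimal play may use actions with probabilities that are fractional powers of $1/n$, so a Taylor expansion of \eqref{scheme} does not reveal the scale or a limit equation.

We prove that the scale is a rational power $n^\alpha$, unless the fluctuations are bounded, and that the limit exists. The only hypothesis is that $v$ is the same in all states. For ergodic games we compute the limit law and give a rate. The answer can be far from Gaussian. For instance, a repeated $3\times2$ matrix game has fluctuations of order $n^{1/3}$ and limit density proportional to $\exp(-4y^{3/2}/(3\sqrt3))$ on $y>0$.

The earlier limit theorems concern a single controller. Mandl \cite{Ma} proved asymptotic normality of the reward under controls that converge to a stationary one; see \cite{SCM} for recent results under stationary policies. Peng's central limit theorem \cite{P} allows the variance of centered increments to be optimized, with rates given in \cite{K,HL,So}. The closest results to ours are those of Peng and Zhou \cite{PZ} and Chen, Epstein and Zhang \cite{CEZ}, who found the two-piece normal law in that setting. It is the case $\alpha=1/2$ of our formula. For two players, fractional powers of $n$ appear in the expansion of the \emph{expected} payoff \cite{BK2}, and the evolution of the expected payoff along the play is studied in \cite{RZ}. Expectations do not determine $\alpha$: in every ergodic game the value of the expected total payoff is $nv+O(1)$. Games with probability criteria have been studied with regard to existence and approximation of the value, see \cite{WGGZ,WXY}. To our knowledge, no limit theorem for \eqref{criterion} was available for two-player stochastic games.

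The analysis of nonlinear limit theorems as monotone schemes in the sense of Barles and Souganidis \cite{BS} was developed in \cite{K,HL,JHL}, and we use the argument for time regularity found there. The error estimates of these works rely on convexity. We replace it by the exponential solutions of \eqref{scheme}, which for matrix games go back to Milnor and Shapley \cite{MS}. They serve as perturbed test functions in the sense of Evans \cite{E}. In the general case we never identify a limit equation. Instead we compare two subsequential limits directly. A variant of Jensen's lemma \cite{J} reduces the comparison to a finite-dimensional alternative, and o-minimality shows that the same branch of the alternative holds for all large $n$. The use of o-minimality for stochastic games is due to Bolte, Gaubert and Vigeral \cite{BGV}.

Section 2 describes the model and states the main results. Section 3 proves the general limit theorem, and Section 4 treats ergodic games. Section 5 contains the examples, and Section 6 lists what remains open.

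\section{Preliminaries and main results}

\subsection{Stochastic games and the associated scheme}

Let $K$ be a finite set of states. In each state both players have finitely many actions. In state $k$ they choose actions $i$ and $j$ simultaneously. A pair $(l,r)\in K\times[-R,R]$, where $R>0$, is then drawn from a finitely supported law with expectation $\mathbb E^{kij}$. Player 2 pays $r$ to Player 1, and the state becomes $l$. The past is observed by both players.

For $f:\R\to\R$, let $\E_k[f(S_n)]$ be the value of the $n$-stage game started at $k$ in which Player 1 maximizes the expectation of $f(S_n)$. We regard $f$ as a function on $K\times\R$ that does not depend on the state. Backward induction gives
\[
\E_k[f(x+S_n)]=(T^nf)_k(x).
\]
The scheme has the following properties.
\begin{description}
\item[(T1)] If $u\le w$ on $K\times[x-R,x+R]$, then $(Tu)_k(x)\le(Tw)_k(x)$ for all $k$.
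\item[(T2)] $T$ commutes with translations in $x$, and $T(au+c)=aTu+c$ for $a\ge0$ and $c\in\R$.
\end{description}
Hence $T$ is nonexpansive in the supremum norm, and it preserves monotonicity and Lipschitz bounds in $x$. Induction on (T1) gives a comparison principle.

\begin{lemma}\label{comparison}
Let $D\subset K\times\R$, and let $\partial D$ be the set of $(l,y)\notin D$ such that $|y-x|\le R$ for some $(k,x)\in D$. If $u\le w$ on $D$ and $T^ju\le T^jw$ on $\partial D$ for $0\le j<m$, then $T^mu\le T^mw$ on $D$.
\end{lemma}

The \emph{dual game} is obtained by exchanging the players and changing the signs of the payoffs. Its value for the utility $f$ is $-\E_k[-f(-S_n)]$. We use it to turn upper bounds into lower bounds.

\subsection{Exponential solutions and definability}

Put $e_\theta(x)=(e^{\theta x}-1)/\theta$ and $e_0(x)=x$. Define $\Psi_\theta:\R^K\to\R^K$ by
\[
e_\theta\big((\Psi_\theta h)_k\big)=\val_{i,j}\ \mathbb E^{kij}[e_\theta(r+h_l)].
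\]
Then $T$ maps the function $e_\theta(x+h_k)$ to $e_\theta(x+(\Psi_\theta h)_k)$. The number $(\Psi_\theta h)_k$ is the max-min over mixed actions of $\theta^{-1}\log\mathbb E e^{\theta(r+h_l)}$. Therefore $\Psi_\theta$ is monotone, commutes with the addition of constants, and is nondecreasing in $\theta$. Also $\|\Psi_\theta0\|\le R$ in the maximum norm, and $\Psi_\theta h=\Psi_0h+O(\theta)$ for fixed $h$.

A set or function is called \emph{definable} if it is given by a first-order formula built from real constants, polynomial inequalities, and the restriction of $\exp$ to bounded intervals. The value of a matrix game and rational powers are definable. We use the following consequence of van den Dries' theorem on restricted analytic functions \cite{vdD,vdDM}.

\begin{proposition}\label{ominimal}
A definable subset of $\R$ is a finite union of points and intervals. A definable function $\varphi:(b_0,\infty)\to\R$ either vanishes for large $b$, or satisfies $\varphi(b)\sim cb^{s}$ as $b\to\infty$, with $c\ne0$ and $s\in\mathbb Q$.
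\end{proposition}

\subsection{Main results}

The limit $\lim_n\E_k[S_n]/n$ exists by \cite{BK1}.

\begin{assumption}\label{constant}
This limit is a number $v$ that does not depend on $k$.
\end{assumption}

The role of the law of $S_n-nv$ is played by the finitely supported probability measure $\mu_{n,k}$ defined by
\[
\mu_{n,k}((y,\infty))=\E_k[\one_{\{S_n-nv>y\}}].
\]

\begin{theorem}\label{general}
Under Assumption \ref{constant}, exactly one of the following holds.
\begin{description}
\item[(i)] There is $C$ such that $\mu_{n,k}(\R\setminus[-y,y])\le Ce^{-y/C}$ for all $n$, $k$ and $y\geq0$.
\item[(ii)] There is a rational $\alpha\in(0,1)$ such that
\[
\lim_{n\to\infty}\E_k\Big[\phi\Big(\frac{S_n-nv}{n^\alpha}\Big)\Big]
\]
exists for every $k$ and every bounded continuous nondecreasing $\phi$. The images of $\mu_{n,k}$ under $y\mapsto y/n^\alpha$ converge weakly to probability measures $\mu_k$, at least one of which is not a point mass.
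\end{description}
\end{theorem}

The number $\alpha$ in (ii) is unique, and we call it the \emph{fluctuation exponent} of the game.

\begin{definition}
A nonempty set $D\subset K$ is a \emph{dominion} of a player if, in each state of $D$, that player has an action which keeps the state in $D$ almost surely against every reply. The game is \emph{ergodic} if every dominion of Player 1 meets every dominion of Player 2.
\end{definition}

This is the condition of Akian, Gaubert and Hochart \cite{AGH}. It covers repeated matrix games, irreducible games and communicating Markov decision processes.

\begin{proposition}\label{eigen}
For an ergodic game there are $\theta_0,H>0$ such that, for $|\theta|\le\theta_0$, the equation
\[
\Psi_\theta h_\theta=h_\theta+\lambda(\theta)
\]
has a solution with $0\le h_\theta\le H$ and a unique $\lambda(\theta)\in\R$. The function $\lambda$ is nondecreasing, and Assumption \ref{constant} holds with $v=\lambda(0)$. Either $\lambda$ is constant near $0$ and alternative (i) holds, or
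\begin{equation}\label{expansion}
\lambda(\theta)=v+\ell(\theta)+O(|\theta|^{\gamma+\beta}),\qquad \ell(\theta)=\pm c_\pm|\theta|^\gamma\ \text{ for }\pm\theta\ge0,
\end{equation}
with a rational $\gamma\ge1$, some $\beta\in(0,1]$, and $c_\pm\ge0$ not both zero.
\end{proposition}

\begin{theorem}\label{ergodic}
Let the game be ergodic and satisfy \eqref{expansion}. Put
\[
\alpha=\frac1{1+\gamma},\qquad \kappa=\frac1{1+\gamma}-\frac1{1+\gamma+\beta},\qquad
\sigma_\pm=\frac{c_\pm^\alpha}{\alpha^\alpha(1-\alpha)^{1-\alpha}},
\]
and define the probability density
\[
f(y)=\frac{\exp\big(-(|y|/\sigma_\pm)^{1/(1-\alpha)}\big)}{(\sigma_++\sigma_-)\Gamma(2-\alpha)}\qquad\text{for }\pm y>0,
\]
with $f=0$ on a half-line for which $\sigma_\pm=0$. Then for every $\nu>0$ there is $C$ such that, for all $n\geq1$,
\[
\sup_{k\in K,\,y\in\R}\Big|\E_k[\one_{\{S_n>nv+yn^\alpha\}}]-\int_y^\infty f\Big|\le Cn^{-\kappa+\nu}.
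\]
\end{theorem}

\begin{remark}
In particular, the value of the event $\{S_n>nv\}$ tends to $c_+^\alpha/(c_+^\alpha+c_-^\alpha)$. When $\gamma=\beta=1$ we have $\kappa=1/6$, and Example \ref{sharp} shows that this exponent cannot be improved.
\end{remark}

\begin{theorem}\label{exponents}
The set of fluctuation exponents is $\mathbb Q\cap(0,1)$. For ergodic games it is $\mathbb Q\cap(0,1/2]$.
\end{theorem}

\section{Proof of Theorem \ref{general}}

We first find the exponent and establish compactness. We then prove a lemma on contact points, use it to show that all subsequential limits agree, and finally exclude degenerate limits. Subtracting $v$ from the payoffs, we assume $v=0$.

\subsection{The exponent and the regularity of the scheme}

For $b\ge1$, let $\rho(b)$ be the least $s\ge0$ for which there are $h^\pm\in[-b,b]^K$ with
\[
\Psi_{1/b}h^+\le h^++s,\qquad \Psi_{-1/b}h^-\ge h^--s.
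\]
The function $\rho$ is definable, takes values in $[0,R]$, and is the same for the dual game.

\begin{lemma}\label{rho}
The following statements hold in every finite game.
\begin{description}
\item[(i)] $\Psi_{1/b}^m0\le2b+m\rho(b)$ and $\Psi_{-1/b}^m0\ge-2b-m\rho(b)$.
\item[(ii)] If $\Psi_\theta^m0\le ms$, then $h=\min_{0\le j<m}(\Psi_\theta^j0-js)$ satisfies $\Psi_\theta h\le h+s$.
\item[(iii)] The limit value is $0$ in all states if and only if $\rho(b)\to0$ as $b\to\infty$.
\end{description}
\end{lemma}

\begin{proof}
(i) Iterate from $h^--b\le0\le h^++b$.

(ii) This construction appears in \cite{GG}. By monotonicity,
\[
\Psi_\theta h\le s+\min_{1\le j\le m}(\Psi_\theta^j0-js)\le s+h.
\]

(iii) Note that $\E_k[S_m]=(\Psi_0^m0)_k$. If $\rho\to0$, use (i) and $\Psi_{-1/b}\le\Psi_0\le\Psi_{1/b}$. Conversely, let the limit value vanish and let $s>0$. By (ii) there is $h$ with $\Psi_0h\le h+s$. For large $b$ we then have $\|h\|\le b$ and $\Psi_{1/b}h\le h+2s$. The dual game supplies $h^-$.
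\end{proof}

By Lemma \ref{rho} (i),
\begin{equation}\label{barrier}
\E_k[e^{S_m/b}]\le e^{2+m\rho(b)/b},\qquad \E_k[-e^{-S_m/b}]\ge-e^{2+m\rho(b)/b}.
\end{equation}
If $\rho(b)=0$ for some $b$, this gives alternative (i) of the theorem. Otherwise, Proposition \ref{ominimal} and Lemma \ref{rho} (iii) give $\rho(b)\sim cb^{-\gamma}$ with $c>0$ and a rational $\gamma>0$. We assume this for the rest of the section and put $\alpha=1/(1+\gamma)$, so that
\begin{equation}\label{scale}
n\rho(n^\alpha)\sim cn^\alpha.
\end{equation}

For real $n\ge1$, let $T_n$ be the scheme with all payoffs divided by $n^\alpha$. By (T2) and uniform approximation, it suffices to prove convergence when $\phi$ is nondecreasing and $L$-Lipschitz, with $\phi(-\infty)=0$ and $\phi(+\infty)=1$. Set
\[
u^n(t,\cdot)=T_n^{\lfloor nt\rfloor}\phi,\qquad t\ge0.
\]
Then $u^n(t,\cdot)=T_nu^n(t-1/n,\cdot)$ for all $t\ge1/n$.

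\begin{lemma}\label{regularity}
The functions $u^n_k$ take values in $[0,1]$, are nondecreasing in $x$, and satisfy
\[
|u_k^n(t,x)-u_k^n(s,y)|\le L|x-y|+CL(|t-s|+1/n)^\alpha.
\]
They tend to $0$ as $x\to-\infty$ and to $1$ as $x\to+\infty$, uniformly in $n$ and locally uniformly in $t$.
\end{lemma}

\begin{proof}
For $b\geq1$ we have
\[
-Lbn^{-\alpha}e^{-z/b}\le\phi(x+z/n^\alpha)-\phi(x)\le Lbn^{-\alpha}e^{z/b}.
\]
Taking $b=m^\alpha$ in \eqref{barrier} gives $\|T_n^m\phi-\phi\|_\infty\le CL(m/n)^\alpha$. Nonexpansiveness propagates this estimate to all times, as in \cite{K,JHL}. Next, $\phi(x)\le\phi(-A)+e^{x+A}$ for every $A$. By \eqref{barrier}, $u^n(t,x)\le\phi(-A)+C_\tau e^{x+A}$ for $t\le\tau$. This gives the limit at $-\infty$, and the limit at $+\infty$ is dual. The remaining assertions follow from (T1) and (T2).
\end{proof}

Consequently, every subsequence of $(u^n)$ has a further subsequence that converges uniformly on each strip $[0,\tau]\times\R$.

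\subsection{A lemma on contact points}

Jensen's lemma perturbs a maximization problem by linear functions of the space variable. This is not suitable here, because we have no limit operator that depends continuously on the gradient. We perturb instead by a multiplicative constant, which is an exact symmetry of $T$. We write $z=(t,x)$.

\begin{lemma}\label{contact}
For $k\in K$, let $F_k$ be semiconvex and $G_k$ semiconcave on $O=(0,\infty)\times\R$. Let $P\subset(1,2)\times\R$ be a nonempty open rectangle. Suppose that, for each $(a,\sigma)\in P$, the function
\begin{equation}\label{difference}
aF_k(z)-G_k(z)-\sigma t
\end{equation}
attains its maximum $M(a,\sigma)$ on $K\times O$, and that $\partial_xF_k(z)>0$ at every maximizer. Then, for almost every $(a,\sigma)\in P$, the following holds. If the set $A$ of states $k$ for which $(k,z_0)$ is a maximizer is nonempty, then
\begin{description}
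\item[(i)] the functions $F_k$, $k\in A$, have a common second-order Taylor expansion at $z_0$, and so do the functions $G_k$, $k\in A$;
\item[(ii)] $a\,\partial_x^2F_k(z_0)<\partial_x^2G_k(z_0)$ for $k\in A$.
\end{description}
\end{lemma}

\begin{proof}
Let $C_k$ be the set of $z$ such that $(k,z)$ is a maximizer for some parameter in $P$. At such a point, the sum of the semiconvex functions $aF_k$ and $-G_k$ is touched from above by an affine function. Hence both are differentiable there, and
\[
|F_k(z')-F_k(z)-DF_k(z)\cdot(z'-z)|\le C|z'-z|^2,\qquad z\in C_k,\ z'\in O,
\]
with the same bound for $G_k$. Comparing these expansions at two nearby points of $C_k$ shows that $DF_k$ and $DG_k$ are locally Lipschitz on $C_k$. The parameter is recovered from the contact point by
\[
a=\partial_xG_k/\partial_xF_k,\qquad \sigma=a\,\partial_tF_k-\partial_tG_k .
\]
This map is locally Lipschitz on $C_k$, so it sends null sets to null sets.

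By Alexandrov's theorem, all $F_k$ and $G_k$ have second-order expansions almost everywhere. If $F_k$ and $F_l$ have such expansions at a density point of $\{F_k=F_l\}$, the expansions coincide. Thus there is a null set $Z\subset O$ outside which all expansions exist, $F_k(z)=F_l(z)$ implies equality of the expansions, and likewise for $G$. By the previous paragraph, for almost every parameter no maximizer lies in $K\times Z$.

The function $M$ is convex. For almost every parameter there is therefore $C>0$ such that
\[
M(a+s,\sigma)\le M(a,\sigma)+s\,\partial_aM(a,\sigma)+Cs^2\qquad\text{for small }|s|.
\]
For $k\in A$ we have $M(a+s,\sigma)\ge M(a,\sigma)+sF_k(z_0)$, so $F_k(z_0)=\partial_aM(a,\sigma)$. Hence $F_k(z_0)$, and then also $G_k(z_0)$, is the same for all $k\in A$. This proves (i). Finally,
\[
aF_k(z)-G_k(z)-\sigma t\le M(a,\sigma)-s\big(F_k(z)-F_k(z_0)\big)+Cs^2.
\]
For $z$ near $z_0$, take $s=(F_k(z)-F_k(z_0))/(2C)$. The right-hand side becomes $M(a,\sigma)-(F_k(z)-F_k(z_0))^2/(4C)$. Since $\partial_xF_k(z_0)>0$, this gives (ii).
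\end{proof}

\subsection{Uniqueness of the limit}

\begin{proposition}\label{unique}
If $U$ and $V$ are subsequential limits of $(u^n)$, then $U\le V$.
\end{proposition}

\begin{proof}
Suppose that $U_k(t^*,x^*)-V_k(t^*,x^*)=8d>0$ for some $k$. Choose $t_1>0$ such that $U-V\le d$ for $t\le t_1$.

\emph{Step 1. Regularization.} Put $\omega(s,y)=s^2/\varepsilon+Ly+\sqrt{L^2y^2+\varepsilon^2}$. This function has bounded second derivatives, $\partial_y\omega>0$, and $\omega\ge s^2/\varepsilon+Ly^+$. Define
\begin{align*}
F_k(t,x)&=\sup_{s\ge0,\,y\in\R}\{U_k(s,y)-\omega(s-t,y-x)\},\\
G_k(t,x)&=\inf_{s\ge0,\,y\in\R}\{V_k(s,y)+\omega(t-s,x-y)\}.
\end{align*}
Then $F_k\le1$ is semiconvex and $G_k\ge0$ is semiconcave. By Lemma \ref{regularity}, they converge uniformly to $U_k$ and $V_k$ as $\varepsilon\to0$. Fix $\varepsilon<\min(1,t_1^2/4)$ such that both errors are at most $d$. Only times $s$ with $|s-t|\le2\sqrt\varepsilon$ matter in the two formulas.

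Let $P=(1,1+d)\times(0,d/t^*)$. For $(a,\sigma)\in P$, the function \eqref{difference} is at least $5d$ at $(k,t^*,x^*)$, and it is everywhere at most $U-V+3d-\sigma t$. By Lemma \ref{regularity} it attains its maximum, and every maximizer $(k,t,x)$ has $t>t_1$ and $F_k(t,x)>0$. Since $U$ vanishes at $y=-\infty$ and $\omega>0$, the supremum defining $F_k(t,x)$ is then attained. Hence $\partial_xF_k=\partial_y\omega>0$ there. We may thus fix $a,\sigma$, $z_0=(t_0,x_0)$ and $A$ as in Lemma \ref{contact}.

\emph{Step 2. Test functions.} Let $F_*$ and $G_*$ be the common values of $F_k(z_0)$ and $G_k(z_0)$ for $k\in A$. Put
\[
\tilde F_k(z)=a\big(F_k(z_0+z)-F_*\big),\qquad \tilde G_k(z)=G_k(z_0+z)-G_*.
\]
For $k\in A$, both functions vanish at $0$ and have the same spatial derivative $p>0$. Their time derivatives are $\tau+\sigma/2$ and $\tau-\sigma/2$ for some $\tau$. By Lemma \ref{contact} there is $\theta\ne0$ such that
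\[
\partial_x^2\tilde F_k(0)<p\theta<\partial_x^2\tilde G_k(0)\qquad\text{for all }k\in A.
\]
For $k\notin A$, fix $\bar w_k$ with $\tilde F_k(0)<\bar w_k<\tilde G_k(0)$. Let $\chi^\pm(t)=(\tau\pm\sigma/2)t\pm Bt^2$. We can choose $B$ large and $c_0,\delta\in(0,1)$ small so that, for $|z|\le\delta$,
\begin{equation}\label{touch}
\begin{aligned}
\tilde F_k-\chi^++c_0|z|^2&\le pe_\theta(x)\le\tilde G_k-\chi^--c_0|z|^2,&&k\in A,\\
\tilde F_k-\chi^++c_0&\le pe_\theta(x)+\bar w_ke^{\theta x}\le\tilde G_k-\chi^--c_0,&&k\notin A.
\end{aligned}
\end{equation}
Decreasing $\delta$, we also arrange that $\delta<t_0-2\sqrt\varepsilon$ and
\begin{equation}\label{small}
\tfrac12\le e^{\theta x}\le2,\qquad |\tau|\,|e^{\theta x}-1|+2B\delta<\sigma/2\qquad\text{for }|x|\le\delta.
\end{equation}
Put $\eta=c_0\delta^2/16$. Let $\mathcal W$ be the set of $w\in\R^K$ with $|w_k|\le\eta$ for $k\in A$ and $w_k=\bar w_k$ for $k\notin A$. For $w\in\mathcal W$ define $\psi^w_k(x)=pe_\theta(x)+w_ke^{\theta x}$. By (T2),
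\begin{equation}\label{generator}
n(T_n\psi^w-\psi^w)_k(x)=e^{\theta x}Q^n_k(w),
\end{equation}
where
\[
Q_k^n(w)=n\Big(\val_{i,j}\ \mathbb E^{kij}\big[(p/\theta+w_l)e^{\theta r/n^\alpha}\big]-p/\theta-w_k\Big).
\]
Since $\alpha$ is rational, $Q$ is definable as a function of $(n,w)\in[1,\infty)\times\mathcal W$.

\emph{Step 3. A definable alternative.} Consider the continuous self-map of $\mathcal W$ that replaces $w_k$, for $k\in A$, by the projection of $w_k+Q_k^n(w)-\tau$ onto $[-\eta,\eta]$. By Brouwer's theorem it has a fixed point. At that point, $w_k<\eta$ implies $Q_k^n(w)\le\tau$, and $w_k>-\eta$ implies $Q_k^n(w)\ge\tau$. Hence, for every real $n\ge1$, at least one of the following holds.
\begin{description}
\item[(a)] There is $w\in\mathcal W$ with $\min_Aw\le0$ such that $Q_k^n(w)\le\tau$ whenever $k\in A$ and $w_k<\eta$.
\item[(b)] There is $w\in\mathcal W$ with $\max_Aw\ge0$ such that $Q_k^n(w)\ge\tau$ whenever $k\in A$ and $w_k>-\eta$.
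\end{description}
Each statement holds on a definable set of $n$. By Proposition \ref{ominimal}, one of them holds for \emph{all} large $n$.

\emph{Step 4. The contradiction.} Suppose that (a) holds for all large $n$, with vectors $w^n$. We work along the subsequence defining $U$ and may assume that $w^n\to w$. Choose $k_0\in A$ with $w_{k_0}\le0$. Choose $(s,y)$ that realizes the supremum $F_{k_0}(z_0)$ up to $\eta/8$, and set
\[
\tilde u^n(t,x)=a\big(u^n(s+t,y+x)-\omega(s-t_0,y-x_0)-F_*\big).
\]
By (T2), $\tilde u^n$ solves the scheme. It converges uniformly on $|z|\le\delta$ to a function $\tilde u\le\tilde F$ with $\tilde u_{k_0}(0)\ge-\eta/4$.

The function $\tilde u_k-\psi_k^w-\chi^+$ is thus at least $-\eta/4$ at $(k_0,0)$. By \eqref{touch} and \eqref{small}, it is at most $-\eta/2$ if $k\notin A$, or if $|z|\ge\delta/2$, or if $w_k=\eta$. Let $(k,t,x)$ maximize $\tilde u^n_k-\psi_k^{w^n}-\chi^+$ over $k\in K$, $|z|\le\delta$ and $t\in\mathbb Z/n$. For large $n$ it follows that $k\in A$, $|z|<\delta/2$ and $w^n_k<\eta$. We apply (T1) between the times $t-1/n$ and $t$. With \eqref{generator}, this yields
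\[
\tau+\sigma/2-2B\delta\le n\big(\chi^+(t)-\chi^+(t-1/n)\big)\le e^{\theta x}Q_k^n(w^n)\le\tau e^{\theta x},
\]
which contradicts \eqref{small}.

If (b) holds for all large $n$, we argue along the subsequence defining $V$, with $\tilde G$, $\chi^-$ and a minimum in place of $\tilde F$, $\chi^+$ and a maximum. We obtain $\tau-\sigma/2+2B\delta\ge\tau e^{\theta x}$, which again contradicts \eqref{small}.
\end{proof}

Thus $u^n$ converges uniformly on strips, and $(t,x)=(1,0)$ gives the first assertion of Theorem \ref{general} (ii). The rescaled measures $\mu_{n,k}$ are tight by \eqref{barrier}. Let $\mu$ and $\mu'$ be two weak limit points, and let $y<y'$ be continuity points of both. Inserting a continuous nondecreasing $\phi$ between $\one_{(y',\infty)}$ and $\one_{(y,\infty)}$ gives $\mu((y',\infty))\le\mu'((y,\infty))$. By symmetry $\mu=\mu'$, so the weak limits $\mu_k$ exist.

\subsection{Nondegeneracy}

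Suppose that every $\mu_k$ is a point mass, at $m_k$ say. Since $\phi(y)\one_{(y,\infty)}\le\phi\le\phi(y)+\one_{(y,\infty)}$ for all $y$, we obtain
\begin{equation}\label{dirac}
u_k^n(t,x)\to\phi(x+m_kt^\alpha)
\end{equation}
uniformly on strips. By (T2) this holds for all bounded nondecreasing Lipschitz $\phi$.

We first show that all $m_k$ vanish. Suppose that $m_*=\max_km_k>0$, and let $A=\{k:m_k=m_*\}$. Choose $\varepsilon\in(0,m_*/3]$ such that $m_k\le m_*-3\varepsilon$ for $k\notin A$. Take $\phi=0$ on $(-\infty,0]$ and $\phi=1$ on $[\varepsilon,\infty)$. For fixed $s>0$, consider on $0\le t\le1$ the two solutions
\[
u^n(t,x+\varepsilon-m_*)\qquad\text{and}\qquad u^n(s+t,x-m_*s^\alpha).
\]
The first tends to $0$ for $x\le2\varepsilon$ whenever $t=0$ or $k\notin A$. The second tends to $1$ for $k\in A$ and $x\ge\varepsilon$. By Lemma \ref{comparison} with $D=A\times(-\infty,\varepsilon]$, the first is at most the second plus $o(1)$ on $D$. At $(t,x)=(1,0)$ this gives
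\[
1\le\phi\big(m_*(s+1)^\alpha-m_*s^\alpha\big).
\]
As $\alpha<1$, this fails for large $s$. Hence all $m_k\le0$, and by duality all $m_k=0$.

By \eqref{barrier} there is $C_1$ with $T_n^m[e^x]\le C_1e^x$ for $m\le n$. Choose a bounded nondecreasing Lipschitz $\phi$ with $\phi(0)=1$, $\phi\ge e^x$ on $(-\infty,1]$, and $\phi(1)>C_1e^2$. For large $n$, \eqref{dirac} gives $T_n^m[e^x]\le T_n^m\phi$ on $K\times(1,2]$ for all $m\le n$. Lemma \ref{comparison} extends this to $K\times(-\infty,1]$. Therefore, uniformly in $m\le n$,
\[
1-o(1)=T_n^m[e^x\wedge1](0)\le T_n^m[e^x](0)\le T_n^m\phi(0)=1+o(1).
\]
With $b=n^\alpha$, this says that $\max_{m\le n}\|\Psi_{1/b}^m0\|=o(b)$. Lemma \ref{rho} (ii) then provides $h^+$ with $\|h^+\|=o(b)$ and $\Psi_{1/b}h^+\le h^++o(b/n)$. The dual game provides $h^-$. Thus $n\rho(n^\alpha)=o(n^\alpha)$, contradicting \eqref{scale}.

Hence some $\mu_k$ is not a point mass. This also excludes alternative (i), and Theorem \ref{general} is proved.\qed

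\section{Proof of Theorem \ref{ergodic}}

\subsection{Bounded exponential solutions}

For a fixed $\theta$, the existence of $h_\theta$ is a result of the type proved in \cite{AGH}. We give a direct argument because we need a bound that is uniform in $\theta$.

\begin{proof}[Proof of Proposition \ref{eigen}]
Let $\pi$ be the least positive probability of an outcome $(l,r)$, divided by the largest number of actions. Put $A_0=0$ and $A_{i+1}=2(A_i+2R)/\pi$. Suppose that $\|\Psi_\theta h-h\|\le R$ and $\max h=0$, and let $D_i=\{k:h_k\ge-A_i\}$. There is $i\le|K|$ with $D_i=D_{i+1}$.

If $D_i$ is not a dominion of Player 1, then in some state of $D_i$ the uniform mixed action of Player 2 forces an exit with probability at least $\pi$. This implies
\[
e_\theta(-A_i-R)\le(1-\pi)e_\theta(R)+\pi e_\theta(R-A_{i+1}).
\]
The inequality is false at $\theta=0$, hence false for $|\theta|\le\theta_0$ and all $i\le|K|$ if $\theta_0$ is small. So $h$ is within $A_{|K|}$ of its maximum on a dominion of Player 1. By duality, it is within $A_{|K|}$ of its minimum on a dominion of Player 2. The two dominions meet, and therefore $\max h-\min h\le H:=2A_{|K|}$.

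For $\delta\in(0,1)$, the contraction $g\mapsto\Psi_\theta((1-\delta)g)$ has a fixed point with $\|\delta g\|\le R$. The vector $h=(1-\delta)g$ satisfies $\Psi_\theta h-h=\delta g$, so its oscillation is at most $H$. Subtracting $\min h$ and letting $\delta\to0$ along a subsequence gives $h_\theta$ and $\lambda(\theta)$.

Since $\lambda(\theta)=\lim_m\Psi_\theta^m0/m$, the number $\lambda(\theta)$ is unique and nondecreasing in $\theta$, and $\lambda(0)$ is the limit value in every state. Moreover $\lambda$ is definable, and $|\lambda(\theta)-v|\le\|\Psi_\theta h_0-\Psi_0h_0\|=O(\theta)$. If $\lambda$ is constant near $0$, then, after subtracting $v$, we have $\rho(b)=0$ for large $b$. Otherwise, Proposition \ref{ominimal}, applied on each side of $0$ first to $\lambda-v$ and then to the remainder, gives \eqref{expansion}.
\end{proof}

\subsection{A regularized profile}

Again let $v=0$. We may assume that $\nu<\kappa$ and that $n$ is large. Put
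\[
b=n^\alpha,\qquad \varepsilon=n^{-\kappa},\qquad a=\varepsilon b,\qquad N=n^{\nu/3},\qquad t_0=\lceil(Na)^{1/\alpha}\rceil\le n.
\]
Since $\kappa=\alpha\beta/(1+\gamma+\beta)\le\alpha/3$, we have
\begin{equation}\label{parameters}
\varepsilon^{-\gamma-\beta}b^{1-\beta}=a,\qquad a\ge\varepsilon^{-2}.
\end{equation}
We write $X\lesssim Y$ if $X\le n^{o(1)}Y$, uniformly in all other variables. From \eqref{expansion} and \eqref{parameters},
\begin{equation}\label{consistency}
|t\lambda(\xi t^{-\alpha})-t^\alpha\ell(\xi)|\lesssim a\qquad\text{for }t_0\le t\le2n\text{ and }|\xi|\lesssim1/\varepsilon.
\end{equation}
In this range $|\xi|t^{-\alpha}\lesssim\varepsilon$, so Proposition \ref{eigen} applies.

The convex function $\Lambda(\xi)=\xi\ell(\xi)$ has derivative $\ell/\alpha$. Its Legendre transform is $I(y)=(|y|/\sigma_\pm)^{1/(1-\alpha)}$, so $f$ is proportional to $e^{-I}$. Let $J$ be the Legendre transform of $\Lambda(\xi)+\varepsilon^2\xi^2/2$. Put
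\[
\zeta=J',\qquad W(y)=\int_y^\infty e^{-J}\Big/\int_\R e^{-J}.
\]
The function $\zeta$ is increasing and $\varepsilon^{-2}$-Lipschitz, and
\begin{equation}\label{legendre}
\ell(\zeta(y))=\alpha\big(y-\varepsilon^2\zeta(y)\big),\qquad J(y)\ge\varepsilon^2\zeta(y)^2/2,\qquad J(y)\ge|y|-C.
\end{equation}
We also have $J(y)=\min_z\{I(z)+(y-z)^2/(2\varepsilon^2)\}$. Hence $\{J\le s\}$ contains the interval $\{I\le s\}$ and lies in its $\varepsilon\sqrt{2s}$-neighbourhood. Integrating against $e^{-s}ds$ gives $\|e^{-J}-e^{-I}\|_{L^1}\le C\varepsilon$. Thus
\begin{equation}\label{profile}
\Big|W(y)-\int_y^\infty f\Big|\le C\varepsilon,\qquad (1+|y|)|W'(y)|\le C.
\end{equation}

Let $y_-<0<y_+$ solve $J=\log n$. By convexity, $J(y_-+z)\ge\log n+J(z)$ for $z\le0$. Together with \eqref{legendre}, this gives
\begin{equation}\label{range}
W(y_-)\ge1-1/n,\qquad |y_\pm|\le C\log n,\qquad \varepsilon|\zeta|\le C\sqrt{\log n}\ \text{ on }[y_-,y_++3\varepsilon].
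\end{equation}

\subsection{Error bounds for the scheme}

For integers $t\in[t_0,t_0+n]$, put $u(t,\cdot)=T^{t-t_0}\one_{(0,\infty)}$ and
\[
\psi(t,x)=W\Big(-\frac{x+N^2a\log t}{t^\alpha}\Big)+\frac1n.
\]

\begin{lemma}\label{upper}
For large $n$, we have $u_k(t,x)\le\psi(t,x)$ for all $k$, $t$ and $x$.
\end{lemma}

\begin{proof}
We use induction on $t$. Fix $(t,x)$ and let $y=-(x+N^2a\log t)/t^\alpha$. If $y\le y_-$, then $\psi\ge1$ and there is nothing to prove. For $0<\theta\le\theta_0$, Proposition \ref{eigen} gives
\begin{equation}\label{chernoff}
u_k(t,x)\le\exp\big(\theta(x+H+t\lambda(\theta))\big).
\end{equation}
If $y\ge y_+$, take $\theta=\xi t^{-\alpha}$ with $\xi=\zeta(y_+)$. By \eqref{consistency}, the exponent in \eqref{chernoff} is at most $-\xi y_++\Lambda(\xi)\le-J(y_+)$, so $u_k\le1/n$. If $y_-<y<y_+$ and $t\le2t_0$, then $t^\alpha\le CNa$ and $x\le-N^2a$. Taking $\theta=t^{-\alpha}$ gives $u_k\le Ce^{-N/C}\le1/n$.

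It remains to treat $y_-<y<y_+$ and $t>2t_0$. We compare $u$ with a single exponential solution on a small cylinder. Put
\[
m=\lceil t/a\rceil\le 2t/a,\qquad L=\varepsilon t^\alpha\in[N/\varepsilon,\,2a],\qquad g(Z)=W(y-Zt^{-\alpha})+1/n.
\]

\emph{Step 1. Motion of the profile.} For $0\le i\le m$ and $|z|\le2L$, we have $\psi(t-i,x+z)=g(Z)$, where
\begin{align}
Z&=yt^\alpha+(1-i/t)^{-\alpha}\big(z-yt^\alpha+N^2a\log(1-i/t)\big)\notag\\
&=z-\frac it\Big(\alpha yt^\alpha+(1+o(1))N^2a\Big).\label{motion}
\end{align}
Here we used $|z|\le4a$ and $|y|t^\alpha i/t\lesssim1/\varepsilon\le a$. In particular $|Z-z|\lesssim t^\alpha/a+N^2\le2N\varepsilon L$, so $|Z-z|=o(L)$.

\emph{Step 2. Choice of the exponential.} Put
\[
\xi_1=\zeta(y+3\varepsilon),\qquad \theta_1=\xi_1t^{-\alpha},\qquad \theta=\theta_1+N/L^2,\qquad \xi=\theta t^\alpha.
\]
Then $0<\xi-\xi_1=N/(\varepsilon^2t^\alpha)\le1$. By \eqref{legendre} and \eqref{range}, $|\ell(\xi_1)-\alpha y|\lesssim\varepsilon$. Since $\gamma\ge1$,
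\[
0\le\ell(\xi)-\ell(\xi_1)\le C(1+|\ell(\xi_1)|)(\xi-\xi_1)\lesssim Na\,t^{-\alpha}.
\]
With \eqref{consistency}, we get $|t\lambda(\theta)-\alpha yt^\alpha|\lesssim Na$. Hence \eqref{motion} implies
\begin{equation}\label{margin}
Z\le z-i\lambda(\theta)-\frac{iN^2a}{2t}.
\end{equation}

\emph{Step 3. Comparison.} On $|Z|\le3L$ we have $g'>0$ and $g''/g'=t^{-\alpha}\zeta(y-Zt^{-\alpha})\le\theta_1$. Integrating twice gives
\[
g(Z)\le g(0)+g'(0)e_{\theta_1}(Z)\le g(0)+g'(0)e_{\theta}(Z).
\]
By \eqref{range}, $|\theta_1|L$ and $|\theta|L$ are at most $C\sqrt{\log n}$. Since $\partial_\theta e_\theta(Z)=\int_0^Zse^{\theta s}ds$, we have for $L/2\le|Z|\le3L$
\[
e_\theta(Z)-e_{\theta_1}(Z)\ge\tfrac18Ne^{-C\sqrt{\log n}}\ge He^{C\sqrt{\log n}}\ge e_\theta(Z)-e_\theta(Z-H).
\]
Thus $e_{\theta_1}(Z)\le e_\theta(Z-H)$ in this range. For $i=m$, the last term in \eqref{margin} is at least $N^2/2\ge H$ in absolute value. The induction hypothesis therefore gives
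\begin{equation}\label{cylinder}
u_l(t-i,x+z)\le g(0)+g'(0)\,e_\theta\big(z-i\lambda(\theta)+(h_\theta)_l-H\big)
\end{equation}
for all $l\in K$ in two cases: for $i=m$ and $|z|\le L$, and for $1\le i\le m$ and $L<|z|\le2L$. The right-hand side is an exact solution of the scheme in the time variable $t-i$, and $L\ge R$. By Lemma \ref{comparison}, \eqref{cylinder} holds also at $i=0$, $z=0$. As $h_\theta\le H$, we conclude that $u_k(t,x)\le g(0)=\psi(t,x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ergodic}]
Apply Lemma \ref{upper} with $t=t_0+n$ and $x=-yb$. By \eqref{profile},
\[
\E_k[\one_{\{S_n>yb\}}]\le W(y)+C\Big(\frac{t_0}n+N^2\varepsilon\log n\Big)\le\int_y^\infty f+Cn^{-\kappa+\nu}.
\]
The dual game is ergodic, with $c_+$ and $c_-$ exchanged. The same estimate for it bounds $\mu_{n,k}((-\infty,yb))$ from above by $\int_{-\infty}^yf+Cn^{-\kappa+\nu}$. Since the limit law has no atoms, this gives the lower bound.
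\end{proof}

\section{Examples}

\subsection{Two repeated matrix games}

Let $X$ denote a payoff equal to $+1$ or $-1$ with equal probabilities.

\begin{example}[Sharpness of the rate]\label{sharp}
Consider the one-state game
\[
\begin{pmatrix}X&-1\\0&X\end{pmatrix},
\]
in which Player 1 chooses the row. Put $s=(\cosh\theta-1)/\theta$. For small $\theta<0$ the second row dominates and $e_\theta(\lambda(\theta))=s$. For $\theta>0$ there is no saddle point and $e_\theta(\lambda(\theta))=s^2/(2s-e_\theta(-1))$. Hence
\[
\lambda(\theta)=\theta/2+O(|\theta|^3)\ \text{ for }\theta<0,\qquad \lambda(\theta)=\theta^2/4+O(\theta^3)\ \text{ for }\theta>0.
\]
So $v=0$, $\gamma=\beta=1$, $c_-=1/2$ and $c_+=0$. The limit is the standard half-normal law on $(-\infty,0)$, and $\kappa=1/6$. We claim that
\[
\E[\one_{\{S_n>0\}}]\ge cn^{-1/6}
\]
for some $c>0$ and large $n$, so that the exponent in Theorem \ref{ergodic} is optimal.

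Let $d=\lfloor n^{1/3}/3\rfloor$ and $\theta=1/d$. Until the total payoff reaches $d$, Player 1 uses a mixed action that is optimal for $\Psi_\theta$. Up to that time $e^{\theta(S_j-j\lambda(\theta))}$ is a submartingale. Therefore $d$ is reached by stage $n$ with probability at least $e^{-1}-e^{-n\theta\lambda(\theta)}$, which tends to $e^{-1}-e^{-27/4}>0$. Afterwards Player 1 uses the second row. The total payoff then follows a simple random walk with pauses and makes at most $n$ steps. It stays positive with probability at least $cd/\sqrt n$, which proves the claim.
\end{example}

\begin{example}[Fluctuations of order $n^{1/3}$]
Add a row of zeros to the matrix in Example \ref{sharp}. This does not change $\lambda(\theta)$ for $\theta>0$, and it makes $\lambda(\theta)=0$ for $\theta<0$. Now $\gamma=2$, $\beta=1$, $c_+=1/4$ and $c_-=0$. With $c=4/(3\sqrt3)$, Theorem \ref{ergodic} gives, uniformly in $y\ge0$,
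\[
\E[\one_{\{S_n>yn^{1/3}\}}]=\frac{c^{2/3}}{\Gamma(5/3)}\int_y^\infty e^{-cz^{3/2}}dz+O(n^{-1/12+\nu}).
\]
\end{example}

\subsection{Proof of Theorem \ref{exponents}}

By Theorems \ref{general} and \ref{ergodic}, no other exponents are possible. Coin tossing gives $\alpha=1/2$. For the remaining values we use chains of guessing games, similar to the Purgatory games of \cite{HKM}.

Fix integers $1\le p<q$. The states are $m=p+1,\dots,q$, and in state $m$ both players have the actions $1,\dots,m$. A pair $(i,j)$ is a \emph{success} if $j=i$ and a \emph{failure} if $j=i+1$. A success moves the state to $m-1$, a failure moves it to $m+1$, and any other pair leaves it unchanged. All payoffs are $0$. At the two ends we modify these rules in one of two ways.
\begin{description}
\item[Game A.] A success in state $p+1$ pays $X$, a failure in state $q$ pays $-1$, and neither changes the state. In state $p+1$, Player 1 has an extra action that pays $0$ and keeps the state.
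\item[Game B.] A success in state $p+1$ pays $1$ and keeps the state. A failure in state $q$ leads to an absorbing state $q+1$ with payoff $0$.
\end{description}
Game A is ergodic. Indeed, in each state $m>p+1$ every row and every column contains a success, so every dominion contains $p+1$. Put $r=q$ in Game A and $r=p$ in Game B. We show that
\begin{equation}\label{rhoexample}
\rho(b)\asymp b^{-r/(q-p)}\qquad\text{as }b\to\infty.
\end{equation}

In every state Player 1 can secure a nonnegative stage payoff, so we may take $h^-=0$. Let $\theta=1/b$ and $z=b^{1/(q-p)}$. Define $h$ through $w_m=e_\theta(h_m)$, where
\begin{align*}
&w_q=0,&&w_m-w_{m+1}=z^{m-q}\quad(p<m<q)&&\text{in Game A},\\
&w_{q+1}=0,&&w_m-w_{m+1}=Mz^{m-p}\quad(p<m\le q)&&\text{in Game B},
\end{align*}
and $M>0$ is a constant. In both games $e^{\theta h_m}=1+w_m/b\asymp1$.

Fix $m\le q$ and subtract $w_m$ from all entries of the matrix defining $(\Psi_\theta h)_m$. Apart from the possible extra row of zeros, the result is an $m\times m$ bidiagonal matrix. It has a constant diagonal $d\asymp z^{m-1-r}$ and a constant superdiagonal $-d'$ with $d'\asymp z^{m-r}$. Its inverse is upper triangular with nonnegative entries $(d')^{j-i}/d^{j-i+1}$. The normalized row and column sums of the inverse are equalizing mixed actions. So the value is the reciprocal of the sum of all entries of the inverse, which is of order
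\[
d^m/(d')^{m-1}\asymp z^{-r}.
\]
The value is positive, so a row of zeros does not change it. Thus $(\Psi_\theta h-h)_m\asymp z^{-r}$ for all $m\le q$, and the difference is $0$ in the absorbing state.

In Game A, and in Game B with $M=1$, we have $\|h\|\le b$ for large $b$. This gives the upper bound in \eqref{rhoexample}. For the lower bound, let $h^+$ be as in the definition of $\rho(b)$. At a state $m$ that maximizes $h-h^+$, monotonicity gives $(\Psi_\theta h-h)_m\le\rho(b)$. In Game B we take $M=e^3$. Then $h_m>3b$ for $m\le q$, so the maximizing state is not the absorbing one. This proves \eqref{rhoexample}.

By Lemma \ref{rho} (iii), both games satisfy Assumption \ref{constant} with $v=0$. By Section 3, the exponent is $1/(1+\gamma)$ with $\gamma=r/(q-p)$. As $p$ and $q$ vary, $\gamma$ ranges over all rationals greater than $1$ in Game A, and over all positive rationals in Game B.\qed

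\section{Conclusion}

We have shown that a finite zero-sum stochastic game with constant limit value either has bounded fluctuations or obeys a limit theorem with a rational exponent. We have also determined all possible exponents, and the limit laws of ergodic games.

Three questions are not settled here. Theorem \ref{general} describes the largest scale present in the game, and in a non-ergodic game some initial states may have finer fluctuations. When the limit value depends on the state, fluctuations below the linear scale are not covered. Finally, we have proved that the exponent $\kappa$ is optimal only for $\gamma=\beta=1$.

\begin{thebibliography}{99}
\bibitem{AGH} M. Akian, S. Gaubert, A. Hochart, A game theory approach to the existence and uniqueness of nonlinear Perron--Frobenius eigenvectors, Discrete Contin. Dyn. Syst. 40 (2020), 207--231.
\bibitem{BS} G. Barles, P. E. Souganidis, Convergence of approximation schemes for fully nonlinear second order equations, Asymptotic Anal. 4 (1991), 271--283.
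\bibitem{BK1} T. Bewley, E. Kohlberg, The asymptotic theory of stochastic games, Math. Oper. Res. 1 (1976), 197--208.
\bibitem{BK2} T. Bewley, E. Kohlberg, The asymptotic solution of a recursion equation occurring in stochastic games, Math. Oper. Res. 1 (1976), 321--336.
\bibitem{BGV} J. Bolte, S. Gaubert, G. Vigeral, Definable zero-sum stochastic games, Math. Oper. Res. 40 (2015), 171--191.
\bibitem{CEZ} Z. Chen, L. G. Epstein, G. Zhang, A central limit theorem, loss aversion and multi-armed bandits, J. Econom. Theory 209 (2023), 105645.
\bibitem{vdD} L. van den Dries, A generalization of the Tarski--Seidenberg theorem, and some nondefinability results, Bull. Amer. Math. Soc. 15 (1986), 189--193.
\bibitem{vdDM} L. van den Dries, C. Miller, Geometric categories and o-minimal structures, Duke Math. J. 84 (1996), 497--540.
\bibitem{E} L. C. Evans, The perturbed test function method for viscosity solutions of nonlinear PDE, Proc. Roy. Soc. Edinburgh Sect. A 111 (1989), 359--375.
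\bibitem{GG} S. Gaubert, J. Gunawardena, The Perron--Frobenius theorem for homogeneous, monotone functions, Trans. Amer. Math. Soc. 356 (2004), 4931--4950.
\bibitem{HKM} K. A. Hansen, M. Kouck\'y, P. B. Miltersen, Winning concurrent reachability games requires doubly-exponential patience, Proc. LICS 2009, 332--341.
\bibitem{HL} S. Huang, G. Liang, A monotone scheme for $G$-equations with application to the explicit convergence rate of robust central limit theorem, arXiv:1904.07184.
\bibitem{J} R. Jensen, The maximum principle for viscosity solutions of fully nonlinear second order partial differential equations, Arch. Rational Mech. Anal. 101 (1988), 1--27.
\bibitem{JHL} L. Jiang, M. Hu, G. Liang, Probabilistic approximation of fully nonlinear second-order PIDEs with convergence rates for the universal robust limit theorem, arXiv preprint, 2025.
\bibitem{K} N. V. Krylov, On Shige Peng's central limit theorem, Stochastic Process. Appl. 130 (2020), 1426--1434.
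\bibitem{Ma} P. Mandl, A connection between controlled Markov chains and martingales, Kybernetika 9 (1973), 237--241.
\bibitem{MN} J.-F. Mertens, A. Neyman, Stochastic games, Internat. J. Game Theory 10 (1981), 53--66.
\bibitem{MS} J. Milnor, L. S. Shapley, On games of survival, in: Contributions to the Theory of Games III, Princeton University Press, 1957, 15--45.
\bibitem{P} S. Peng, Law of large numbers and central limit theorem under nonlinear expectations, Probab. Uncertain. Quant. Risk 4 (2019), Paper 4.
\bibitem{PZ} S. Peng, Q. Zhou, A hypothesis-testing perspective on the $G$-normal distribution theory, Statist. Probab. Lett. 156 (2020), 108623.
\bibitem{RZ} T. Ragel, B. Ziliotto, Constant payoff property in zero-sum stochastic games with a finite horizon, arXiv:2409.05683.
\bibitem{SCM} B. Sayedana, P. E. Caines, A. Mahajan, Concentration of cumulative reward in Markov decision processes, arXiv:2411.18551.
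\bibitem{Sh} L. S. Shapley, Stochastic games, Proc. Nat. Acad. Sci. USA 39 (1953), 1095--1100.
\bibitem{So} Y. Song, A Berry--Esseen bound of order $(1+\log n)/\sqrt n$ for Peng's central limit theorem, arXiv:2610.15419.
\bibitem{WGGZ} X. Wen, X. Guo, X. Guo, Z. Zheng, Approximation and error bounds for zero-sum stopping games with probability criteria, arXiv:2611.20428.
\bibitem{WXY} X. Wen, L. Xia, Z. Yu, Finite-horizon partially observable semi-Markov games with risk probability criteria, arXiv:2508.17791.
\end{thebibliography}

\end{document}
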